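# Stepwise square integrability and Plancherel formulas beyond nilradicals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wolf proved that the nilradical of a parabolic subgroup of a real reductive group is stepwise square integrable, and deduced explicit orthogonality, character and inversion formulas. We prove this for every connected unipotent normal subgroup of a parabolic. In the classical groups we drop normality: we obtain the three formulas for every unipotent subgroup generated by restricted root subgroups, with Plancherel density an explicit product of minors. Some of these groups admit no stepwise decomposition at all.

## 1. Introduction

Let $G$ be a real reductive Lie group with minimal parabolic $MAN$, restricted roots $\Delta$ and positive roots $\Delta^+$. A set $\Psi\subset\Delta^+$ is *closed* if $(\Psi+\Psi)\cap\Delta\subset\Psi$, and *upper* if $(\Psi+\Delta^+)\cap\Delta\subset\Psi$. For closed $\Psi$ put
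$$\mathfrak u_\Psi=\sum_{\alpha\in\Psi}\mathfrak g_\alpha,\qquad U_\Psi=\exp\mathfrak u_\Psi .$$
These are exactly the connected subgroups of $N$ normalized by $MA$. The group $U_\Psi$ is normal in $MAN$ exactly when $\Psi$ is upper (see §3).

For a linear functional $\lambda$ on a Lie algebra $\mathfrak u$, write $b_\lambda(X,Y)=\lambda([X,Y])$, and let $\mathfrak u(\lambda)$ be the radical of $b_\lambda$.

Following Wolf [W1, W2], a simply connected nilpotent group $U$ is *stepwise square integrable* if $\mathfrak u$ is the vector space direct sum of subalgebras $\mathfrak l_1,\dots,\mathfrak l_m$, with centers $\mathfrak z_r$, such that:

- **(a)** some $b_\lambda$ is nondegenerate on $\mathfrak l_r/\mathfrak z_r$; by [MW] this says that $\exp\mathfrak l_r$ has square integrable representations;
- **(b)** each $\mathfrak l_1+\dots+\mathfrak l_r$ is an ideal of $\mathfrak u$;
- **(c)** $[\mathfrak l_t,\mathfrak z_r]=0$ for $t\ge r$.

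Write $\mathfrak l_r=\mathfrak z_r\oplus\mathfrak v_r$. Wolf's *weak computability condition* is:

- **(d)** $\mathfrak l_r=\mathfrak l_r'\oplus\mathfrak l_r''$ is a direct sum of ideals with $\mathfrak v_r\subset\mathfrak l_r'$ and $\mathfrak l_r''\subset\mathfrak z_r$, and $[\mathfrak l_t,\mathfrak l_r]\subset\mathfrak v_r+\mathfrak l_r''$ for $t>r$.

These conditions serve to produce the following formulas.

**Definition.** Let $\mathfrak u=\mathfrak s\oplus\mathfrak v$ with $\mathfrak s$ an abelian subalgebra, and let $P\ge0$ be a function on $\mathfrak s^*$. We say that *Wolf's formulas hold for* $(\mathfrak s,\mathfrak v,P)$ if there are pairwise inequivalent irreducible unitary representations $\pi_\lambda$, indexed by $\mathfrak t^*=\{P\neq0\}$, such that
$$\int_{\mathfrak v}|\langle\xi,\pi_\lambda(\exp X)\eta\rangle|^2\,dX=\frac{\|\xi\|^2\|\eta\|^2}{P(\lambda)},\tag{F1}$$
$$\operatorname{tr}\pi_\lambda(f)=\frac1{P(\lambda)}\int_{\mathcal O_\lambda}\widehat{f\circ\exp}\;d\nu_\lambda,\tag{F2}$$
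$$f(x)=\int_{\mathfrak t^*}\operatorname{tr}\pi_\lambda(r_xf)\,P(\lambda)\,d\lambda .\tag{F3}$$
Here $\xi,\eta$ are arbitrary vectors, $f$ is a Schwartz function, and $r_xf(y)=f(yx)$. The coadjoint orbit $\mathcal O_\lambda$ of $\pi_\lambda$ must project diffeomorphically onto $\mathfrak v^*$, and $\nu_\lambda$ is the pullback of Lebesgue measure. We use the characters $e^{2\pi i\lambda}$ and dual Lebesgue measures, so no constants appear.

Two points differ from the wording of [W2]. First, the integral over $U/\exp\mathfrak s$ is taken on the section $\exp\mathfrak v$. Second, we do not assert that $\mathcal O_\lambda=\lambda+\mathfrak v^*$. That equality fails for the $4\times4$ unitriangular group, whose invariant $\lambda_{13}\lambda_{24}-\lambda_{14}\lambda_{23}$ is not constant on $\lambda+\mathfrak v^*$.

### Previously known results

Wolf proved stepwise square integrability for $N$ in [W1], and for nilradicals of arbitrary parabolics in [W2]. Beltiţă and Beltiţă [BB] related the theory to jump indices and added the three-step groups with one-dimensional center.

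On the algebraic side, Joseph [J] computed the index (the minimal dimension of $\mathfrak u(\lambda)$) of complex parabolic nilradicals using Kostant's cascade; see also [K2, Pa]. For arbitrary closed $\Psi$ in split groups, the index was found in type $A$ by Coll, Mayers and Russoniello [CMR], and in type $C$ by Coll [C]. I know of no corresponding formula in types $B$ and $D$, and of no explicit Plancherel formula for arbitrary closed $\Psi$ in any classical series.

Pukánszky's general theory expresses the Plancherel measure of any nilpotent group through its generic jump indices and a Pfaffian. As in Wolf's work, the problem is to determine these data.

### New results

**Theorem A.** Let $G$ be any real reductive Lie group and $U\subset N$ any connected subgroup normalized by $MAN$. Then $U$ has a decomposition satisfying (a)–(d). Wolf's formulas hold with $\mathfrak s=\sum\mathfrak z_r$, $\mathfrak v=\sum\mathfrak v_r$ and
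$$P(\lambda)=\prod_r\big|\operatorname{Pf}(b_\lambda|_{\mathfrak v_r})\big|=\text{const}\cdot\prod_{r:\ \mathfrak v_r\ne0}\big\|\lambda|_{\mathfrak g_{\beta_r}}\big\|^{\frac12\dim\mathfrak v_r},$$
where the $\beta_r$ are the roots of Kostant's cascade.

Up to conjugacy, this covers every connected subgroup of a parabolic nilradical that is normal in the parabolic. Wolf's theorem is the case of the whole nilradical. In $SL_n(\mathbb R)$ the number of subgroups of $N$ covered rises from $2^{n-1}$ to $\frac1{n+1}\binom{2n}{n}$. In split $E_8$ it rises from $256$ to $25080$. (These counts of upper sets are from [CP].)

**Theorem B.** Let $G$ be one of
$$GL_n(\mathbb R),\ GL_n(\mathbb C),\ GL_n(\mathbb H),\ O(p,q),\ O(m,\mathbb C),\ U(p,q),\ Sp(p,q),\ Sp(2n,\mathbb R),\ Sp(2n,\mathbb C),\ O^*(2m).$$
For **every** closed $\Psi\subset\Delta^+$, Wolf's formulas hold for $U_\Psi$. The spaces $\mathfrak s$ and $\mathfrak v$ are the sums of root spaces given by (4.2), and $P$ is the product of minors (4.3).

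Theorem B includes all pattern groups of finite posets and all Schubert cell groups $N\cap wNw^{-1}$ of classical groups. It also gives the index of $\mathfrak u_\Psi$ for all classical real forms, including types $B$ and $D$ (Corollary 5.1).

**Theorem C.** The first assertion of Theorem A becomes false if $MAN$ is replaced by $MA$ or by $AN$. In particular, some groups in Theorem B have no decomposition satisfying (a)–(c).

I do not give an explicit formula for non-upper $\Psi$ in exceptional groups.

## 2. Tools from the orbit method

Let $X_1,\dots,X_m$ be a *Jordan–Hölder basis* of a nilpotent Lie algebra $\mathfrak u$. This means $[\mathfrak u,X_j]\subset\mathfrak u_{j-1}$, where $\mathfrak u_j=\operatorname{span}(X_1,\dots,X_j)$.

Call $j$ a *jump index* of $\lambda$ if $X_j\notin\mathfrak u(\lambda)+\mathfrak u_{j-1}$. The number of jump indices $\le j$ is the rank of $b_\lambda$ on $\mathfrak u_j\times\mathfrak u$. These ranks are simultaneously maximal on a nonempty Zariski open set $\Omega\subset\mathfrak u^*$. The jump set $e$ on $\Omega$ is the *generic jump set*. Put
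$$\mathfrak v=\operatorname{span}(X_j:j\in e),\qquad \mathfrak s=\operatorname{span}(X_j:j\notin e),\qquad \operatorname{Pf}(\lambda)=\operatorname{Pf}(b_\lambda|_{\mathfrak v}),$$
and identify $\mathfrak s^*$ with the annihilator of $\mathfrak v$.

We have $\Omega=\{\operatorname{Pf}\ne0\}$. Indeed, $\operatorname{Pf}(\lambda)\ne0$ forces the $j$-th rank to be at least $|e\cap[1,j]|$, and conversely $\mathfrak v$ is a complement to $\mathfrak u(\lambda)$ for $\lambda\in\Omega$.

We use two published results.

**Fact 1** (Kirillov, Pukánszky, Pedersen). *Each coadjoint orbit in $\Omega$ meets $\mathfrak s^*$ exactly once and projects diffeomorphically onto $\mathfrak v^*$. Formulas (F1)–(F3) hold with $P=|\operatorname{Pf}|$ and with $\pi_\lambda$ the Kirillov representation of $\lambda\in\Omega\cap\mathfrak s^*$.*

See [Pu] and [CG, §§3.1, 4.2, 4.3] for the orbits, (F2) and (F3). Formula (F1) is [Pe, Theorem 2.2.7]; its use in Wolf's setting comes from [BB].

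**Fact 2** (Duflo–Vergne [DV]). *If $b_\lambda$ has maximal rank, then $\mathfrak u(\lambda)$ is abelian.*

## 3. Proof of Theorem A

Let $\theta$ be the Cartan involution, and use the inner product $-B(X,\theta Y)$ on $[\mathfrak g,\mathfrak g]$, where $B$ is the Killing form. Every nonzero $F\in\mathfrak g_{-\beta}$ lies in an $\mathfrak{sl}_2$-triple $(E,\beta^\vee,F)$ with $E=-c_\beta\,\theta F/\|F\|^2$ and $c_\beta>0$.

In a finite-dimensional $\mathfrak{sl}_2$-module, the map $E$ from weight $j$ to weight $j+2$ is injective or surjective. Applied to $\sum_{j\in\mathbb Z}\mathfrak g_{\alpha+j\beta}$, this gives $[\mathfrak g_\alpha,\mathfrak g_\beta]\ne0$ whenever $\alpha+\beta$ is a root. Moreover, $M$ acts irreducibly on each root space [K1]. These two facts give the descriptions of $MA$-stable and $MAN$-stable subgroups in §1. So $\mathfrak u=\mathfrak u_\Psi$ with $\Psi$ upper.

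### The cascade

We recall the construction used in [J, K2, W1]. Put $\Delta^{(1)}=\Delta$. Let $\beta_r$ be the highest root of an irreducible component of $\Delta^{(r)}$, and put $\Delta^{(r+1)}=\Delta^{(r)}\cap\beta_r^\perp$. Continue until no roots remain.

A positive root $\alpha\ne\beta_r$ of $\Delta^{(r)}$ satisfies $\alpha(\beta_r^\vee)\in\{0,1\}$. Set
$$\Delta_r=\{\alpha\in\Delta^{(r)}:\alpha(\beta_r^\vee)=1\},\qquad \mathfrak w_r=\sum_{\alpha\in\Delta_r}\mathfrak g_\alpha,\qquad\mathfrak h_r=\mathfrak g_{\beta_r}\oplus\mathfrak w_r .$$
Then $\Delta_r\subset\Delta^+$, and $\Delta_r$ is stable under $\alpha\mapsto-s_{\beta_r}\alpha=\beta_r-\alpha$. Also $\mathfrak n=\bigoplus\mathfrak h_r$. Evaluating on $\beta_r^\vee$ gives
$$[\mathfrak w_r,\mathfrak w_r]\subset\mathfrak g_{\beta_r},\qquad[\mathfrak h_t,\mathfrak w_r]\subset\mathfrak w_r\ \ (t>r),\qquad[\mathfrak h_t,\mathfrak g_{\beta_r}]=0\ \ (t\ge r).\tag{3.1}$$

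**Lemma 3.1.** Let $\mathfrak w\subset\mathfrak w_r$ be the sum of the root spaces over a set stable under $\alpha\mapsto\beta_r-\alpha$. For $0\ne\lambda\in\mathfrak g_{\beta_r}^*$ we have $|\operatorname{Pf}(b_\lambda|_{\mathfrak w})|=c\,\|\lambda\|^{\frac12\dim\mathfrak w}$, with $c>0$ independent of $\lambda$.

*Proof.* Write $\lambda=B(F,\cdot)$ with $F\in\mathfrak g_{-\beta_r}$. With respect to the inner product, $b_\lambda$ is represented by $X\mapsto-\theta[F,X]$. This operator sends $\mathfrak g_\alpha$ to $\mathfrak g_{\beta_r-\alpha}$, so it preserves $\mathfrak w$.

For $X\in\mathfrak w$ we have $[E,X]=0$, hence $[E,[F,X]]=X$. The adjoint of $\operatorname{ad}F$ is $-\operatorname{ad}\theta F$. Therefore $\|[F,X]\|^2=c_{\beta_r}^{-1}\|F\|^2\|X\|^2$. So the operator is a similarity with ratio proportional to $\|\lambda\|$. ∎

### The decomposition

Put $\mathfrak l_r=\mathfrak u\cap\mathfrak h_r$, and ignore zero layers. Since $\Psi$ is upper, a nonzero $\mathfrak l_r$ contains $\mathfrak g_{\beta_r}$. As in [W2], write
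$$\mathfrak l_r=\mathfrak g_{\beta_r}\oplus\mathfrak v_r\oplus\mathfrak l_r''.$$
Here $\mathfrak v_r$ is the sum of the $\mathfrak g_\alpha$ with $\alpha\in\Psi\cap\Delta_r$ and $\beta_r-\alpha\in\Psi$. The space $\mathfrak l''_r$ is the sum of those with $\alpha\in\Psi\cap\Delta_r$ and $\beta_r-\alpha\notin\Psi$.

The key point is
$$[\mathfrak l_t,\mathfrak l_r'']=0\qquad(t\ge r).\tag{3.2}$$
For $t=r$ this follows from (3.1) and the definition. For $t>r$, suppose that $\mathfrak g_\gamma\subset\mathfrak l_t$, $\mathfrak g_\alpha\subset\mathfrak l_r''$, and $\alpha+\gamma$ is a root. Then $\alpha+\gamma\in\Delta_r$, so $\delta=\beta_r-\alpha-\gamma$ is a positive root. Since $\Psi$ is upper, the root $\beta_r-\alpha=\gamma+\delta$ lies in $\Psi$. This is a contradiction.

By Lemma 3.1 and (3.2), $\mathfrak z_r=\mathfrak g_{\beta_r}\oplus\mathfrak l''_r$ and (a) holds. Conditions (b)–(d) follow from (3.1) and (3.2), with $\mathfrak l'_r=\mathfrak g_{\beta_r}\oplus\mathfrak v_r$. By (c), $\mathfrak s$ is abelian.

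### The formulas

Choose a basis of $\mathfrak u$ consisting of root vectors, ordered by increasing $r$ and by decreasing height within each layer. Then all of $\operatorname{Ad}(N)$ acts on $\mathfrak u$ by unitriangular matrices. Hence $\lambda$ and $\lambda\circ\operatorname{Ad}(n)$ have the same jump set for $n\in N$.

They also have the same Pfaffian on the span of the jump vectors. Indeed, modulo $\mathfrak u(\lambda)$, each $\operatorname{Ad}(n)X_j-X_j$ is a combination of earlier jump vectors.

Let $R=\{r:\mathfrak v_r\ne0\}$. Call $\lambda\in\mathfrak u^*$ *reduced* if, for each $r\in R$, it is nonzero on $\mathfrak g_{\beta_r}$ and zero on $\mathfrak w_r\cap\mathfrak u$.

For reduced $\lambda$ and $t>r$ we have $b_\lambda(\mathfrak l_t,\mathfrak l_r)=0$. This follows from (3.1) if $r\in R$, and from (c) if $r\notin R$. Thus $\mathfrak u(\lambda)=\mathfrak s$, the jump vectors span $\mathfrak v$, and
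$$|\operatorname{Pf}(b_\lambda|_{\mathfrak v})|=P(\lambda|_{\mathfrak s}).$$

Now take any $\lambda\in\mathfrak u^*$ and extend it by zero on the other root spaces of $\mathfrak n$. Process the indices $r\in R$ in increasing order, as follows. Let $\kappa_r$ be the restriction of the current functional to $\mathfrak g_{\beta_r}$. If $\kappa_r\ne0$, Lemma 3.1 gives a unique $X\in\mathfrak w_r$ such that composing with $\operatorname{Ad}(\exp X)$ makes the functional vanish on $\mathfrak w_r$. Perform this composition.

By (3.1), this step preserves the values on $\mathfrak g_{\beta_s}$ for $s\le r$, and it preserves the vanishing achieved earlier. On later layers it adds a term that depends only on the current restriction to $\mathfrak h_r$. By induction,
$$\kappa_r(\lambda)=\lambda|_{\mathfrak g_{\beta_r}}+F_r\big(\lambda|_{\mathfrak l_1+\dots+\mathfrak l_{r-1}}\big),\tag{3.3}$$
where $F_r$ is rational and is defined whenever the earlier $\kappa_s$ are nonzero.

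By (3.3) and Fubini's theorem, all $\kappa_r$ are nonzero on a conull subset of $\mathfrak u^*$, and on a conull subset $\Sigma$ of $\mathfrak s^*$. Such functionals are $N$-conjugate to reduced ones. So the generic jump vectors span $\mathfrak v$.

Define $\kappa:\Sigma\to\mathfrak s^*$ by replacing the component $\lambda|_{\mathfrak g_{\beta_r}}$ with $\kappa_r(\lambda)$ for each $r\in R$. By the triangular form (3.3), $\kappa$ is a measure-preserving bijection onto $\mathfrak t^*=\{P\ne0\}$. By $N$-invariance, $|\operatorname{Pf}(\lambda)|=P(\kappa(\lambda))$ on $\Sigma$.

For $\lambda\in\mathfrak t^*$, let $\pi_\lambda$ be the Kirillov representation of $\kappa^{-1}(\lambda)$. Fact 1 gives (F1)–(F3), and Lemma 3.1 gives the stated form of $P$. ∎

## 4. Classical groups: the explicit data

### Matrices

Apart from the general linear groups, each group in Theorem B is the isometry group of a form over $\mathbb D\in\{\mathbb R,\mathbb C,\mathbb H\}$. The algebra $\mathbb D$ carries either the trivial involution or its usual conjugation, and $*$ denotes the corresponding conjugate transpose.

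There are a sign $\sigma$ and a diagonal $k\times k$ matrix $T=-\sigma T^*$, with diagonal entries of modulus one, such that the form has the Gram matrix on the left below. The middle block is the anisotropic part and may be absent. The matrices on the right belong to $\mathfrak g$:
$$\begin{pmatrix}0&0&1_n\\0&-T^{-1}&0\\-\sigma1_n&0&0\end{pmatrix},\qquad\qquad\begin{pmatrix}x&y&z\\0&0&Ty^*\\0&0&-x^*\end{pmatrix},\quad z^*=\sigma z .$$
The entry $x_{ip}$ belongs to the root $\varepsilon_i-\varepsilon_p$, row $j$ of $y$ to $\varepsilon_j$, and $z_{pq}$ to $\varepsilon_p+\varepsilon_q$. The algebra $\mathfrak n$ is obtained by taking $x$ strictly upper triangular.

Apart from commutators of $x$'s, the only nonzero brackets are
$$[x,y]=xy,\qquad[x,z]=xz+zx^*,\qquad[y,y']=yTy'^*-y'Ty^*.\tag{4.1}$$

The *orthogonal case* is that of trivial involution and $\sigma=-1$. It is the only case in which $2\varepsilon_p$ is not a root.

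The group $GL_n(\mathbb D)$ is the $x$-block of one of these groups, and its closed sets remain closed there. So it needs no separate treatment.

### A normal form

Signed permutations of the $\varepsilon_i$ are induced by isometries, so we may apply them to $\Psi$. For a partial order $\prec$ on $[n]=\{1,\dots,n\}$, put
$$I_p=\{i:i\prec p\},\qquad d_p=|I_p|.$$
For a symmetric relation $\sim$, with loops allowed, put $\Gamma(p)=\{q:q\sim p\}$ and call its elements the *neighbors* of $p$. A set is *complete* if any two distinct elements of it are neighbors.

**Lemma 4.1.** After a signed permutation,
$$\Psi=\{\varepsilon_i-\varepsilon_p:i\prec p\}\ \cup\ \{\varepsilon_j:j\in J\}\ \cup\ \big(\{\varepsilon_p+\varepsilon_q:p\sim q\}\cap\Delta\big),$$
where:

1. each $\Gamma(p)$ is a lower set for $\prec$, so that $i\prec p$ implies $\Gamma(p)\subset\Gamma(i)$;
2. $J$ is a complete lower set, and outside the orthogonal case $j\sim j$ for all $j\in J$;
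3. $|\Gamma(p)|\ge d_p$ for all $p$.

A similar balancing, the cut of a type $C$ poset into a lower and an upper half, is used in [C].

*Proof.* Let $h(\alpha)$ be the sum of the coefficients of $\alpha$ in the $\varepsilon_i$. Among the signed permutations of $\Psi$ on which $h\ge0$, choose one that maximizes $\sum_{\alpha\in\Psi}h(\alpha)$.

Define $\prec$ and $J$ by the displayed formula. Since $\Psi$ is closed and disjoint from $-\Psi$, the relation $\prec$ is a strict partial order. Put $p\sim q$ if $\varepsilon_{p'}+\varepsilon_{q'}\in\Psi$ for some $p'\succeq p$ and $q'\succeq q$.

If in this situation $\varepsilon_p+\varepsilon_q$ is a root, then it lies in $\Psi$: lower one index at a time and use closedness. In the orthogonal case, one of the two intermediate pairs $(p,q')$, $(p',q)$ has distinct entries, since otherwise $p=q$. This proves the displayed formula and (1). Statement (2) follows from closedness.

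By (1), it suffices to prove (3) for maximal $p$. If $\varepsilon_p$ or $2\varepsilon_p$ lies in $\Psi$, closedness gives $I_p\subset\Gamma(p)$.

Otherwise the roots of $\Psi$ involving $\varepsilon_p$ are the $d_p$ roots $\varepsilon_i-\varepsilon_p$ and at most $|\Gamma(p)|$ roots $\varepsilon_i+\varepsilon_p$ with $i\neq p$. Changing the sign of $\varepsilon_p$ interchanges their $h$-values $0$ and $2$. Maximality gives (3). ∎

### Numbering the indices

We renumber $[n]$ by increasing *level* $d_p$. Suppose that all levels below $d$ have been numbered, and let $d_p=d$.

By (1) and (3), $\Gamma(p)$ contains a lower set of size $d$. All elements of that set have level less than $d$. So the first $d$ elements of $\Gamma(p)$ are already numbered; call this set $B_p^0$.

Call $p$ *critical* if we are in the orthogonal case, $d$ is odd, and $B_p^0=I_p$. Number the noncritical elements of level $d$ first, in any order. Then number the critical ones by this rule:

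- If some remaining $p$ has an already numbered neighbor outside $I_p$, number such a $p$ next. Let $q(p)$ be its first neighbor outside $I_p$.
- Otherwise number any remaining $p$ next, and call it *free*.

From now on $<$ refers to this numbering. It extends $\prec$. For a nonempty set $I$, write $I^-=I\setminus\{\max I\}$. Define
$$(A_p,B_p)=\begin{cases}(I_p,\ B_p^0)&p\text{ noncritical},\\ (I_p,\ I_p^-\cup\{q(p)\})&p\text{ critical and not free},\\ (I_p^-,\ I_p^-)&p\text{ free}.\end{cases}$$
In every case $|A_p|=|B_p|$, and $B_p$ consists of neighbors of $p$ that are smaller than $p$. Put $J'=J^-$ in the orthogonal case with $|J|$ odd, and $J'=J$ otherwise.

### The data of Theorem B

Let
$$\Psi_{\mathfrak v}=\{\varepsilon_i-\varepsilon_p:i\in A_p\}\cup\{\varepsilon_j:j\in J'\}\cup\{\varepsilon_p+\varepsilon_q:q\in B_p\},$$
$$\mathfrak v=\sum_{\alpha\in\Psi_{\mathfrak v}}\mathfrak g_\alpha,\qquad\mathfrak s=\sum_{\alpha\in\Psi\setminus\Psi_{\mathfrak v}}\mathfrak g_\alpha .\tag{4.2}$$

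For $\lambda\in\mathfrak u^*$ there is a unique matrix $\mu=\sigma\mu^*$, supported on the pairs $p\sim q$, such that $\lambda(z)=\frac12\operatorname{Re}\operatorname{tr}(\mu z)$ on the $z$-part of $\mathfrak u$. Let $\mu_{B,A}$ be its submatrix with rows $B$ and columns $A$.

For a square matrix over $\mathbb D$, let $\operatorname{Det}$ be the absolute value of its determinant as a real linear map. An empty matrix has $\operatorname{Det}=1$. Define
$$P(\lambda)=\operatorname{Det}(\mu_{J',J'})^{k/2}\prod_{p=1}^n\operatorname{Det}(\mu_{B_p,A_p}).\tag{4.3}$$
Lebesgue measure on $\mathfrak v$ is taken in the standard real coordinates of the entries of $x$, $y$ and $z_{pq}$ ($q<p$).

We need one property of free elements.

**Lemma 4.2.** Let $p$ be free and $I=I_p$. There is a set $C_p$ with $\min C_p=p$ such that every $q\in C_p$ satisfies $I\subset I_q$ and $\Gamma(q)\subset I\cup C_p$.

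*Proof.* Let $Q$ be the set of critical $p'\ge p$ with $I_{p'}=I$. Put
$$C_p=\{q:q\succeq p'\text{ for some }p'\in Q\}.$$
Only the assertion about $\Gamma(q)$ needs proof.

Let $q\succeq p'\in Q$, and let $r\sim q$ with $r\notin I$. Choose $r'\preceq r$ that is $\prec$-minimal outside $I$. Then $r'\sim p'$ and $I_{r'}\subset I$.

When $p$ was declared free, $p'$ had no numbered neighbor outside $I$. Hence $r'\ge p$. So $r'$ has level at least $|I|$, which forces $I_{r'}=I$. Since the noncritical elements of that level precede $p$, the element $r'$ is critical. Thus $r'\in Q$ and $r\in C_p$. ∎

## 5. Proof of Theorem B

Write $\mathfrak u=\mathcal X\oplus\mathcal Y\oplus\mathcal Z$ according to the blocks $x,y,z$. A subscript $\mathfrak v$ denotes intersection with $\mathfrak v$.

Define $H\in\mathfrak a$ by $\varepsilon_i(H)=3^{n+1}-3^i$. The numbers $\alpha(H)$, for $\alpha\in\Psi$, are positive and distinct. Listing bases of the root spaces by decreasing $\alpha(H)$ gives a Jordan–Hölder basis.

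In this order $\mathcal Z$ comes first, with the roots $\varepsilon_p+\varepsilon_q$ ($q\le p$) in lexicographic order of $(p,q)$. Next comes $\mathcal Y$, by increasing $j$, and finally $\mathcal X$. The *last component* of a nonzero vector is its nonzero root component with the smallest $\alpha(H)$.

We shall prove two claims.

- **(I)** For all $\lambda\in\mathfrak u^*$ we have $|\operatorname{Pf}(b_\lambda|_{\mathfrak v})|=P(\lambda)$, and this function is not identically zero.
- **(II)** For generic $\lambda$, every root vector in $\mathfrak s$ is the last component of an element of $\mathfrak u(\lambda)$.

These imply the theorem. By (II), no basis vector in $\mathfrak s$ is a generic jump vector. By (I), there are at least $\dim\mathfrak v$ generic jump vectors. So they span $\mathfrak v$, and Fact 1 applies.

It remains to see that $\mathfrak s$ is abelian. If two elements of $\mathfrak u(\lambda)$ have last components in $\mathfrak g_\alpha$ and $\mathfrak g_\beta$, then the bracket of these components is the part of their bracket of $H$-weight $(\alpha+\beta)(H)$. This vanishes by Fact 2.

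### Step 1: the Pfaffian

Put $\nu(x)=\mu x+x^*\mu$. From (4.1),
$$b_\lambda(x,z)=\tfrac12\operatorname{Re}\operatorname{tr}(\nu(x)z),\qquad b_\lambda(y,y')=\operatorname{Re}\operatorname{tr}(y'^*\mu yT),\qquad b_\lambda(\mathcal Z,\mathcal Y+\mathcal Z)=0 .$$
In particular, $x$ is orthogonal to $\mathfrak g_{\varepsilon_p+\varepsilon_q}\subset\mathcal Z$ exactly when $\nu(x)_{qp}=0$. For $z$ in this root space and $q<p$, the pairing is $\operatorname{Re}(\nu(x)_{qp}z_{pq})$. Explicitly,
$$\nu(x)_{qp}=\sum_{i\prec p}\mu_{qi}x_{ip}+\sum_{j\prec q}\overline{x_{jq}}\,\mu_{jp}.\tag{5.1}$$

For $q\in B_p$, the second sum involves only column $q$ of $x$, and $q<p$. So the map
$$\mathcal X_{\mathfrak v}\ni x\longmapsto\big(\nu(x)_{qp}\big)_{p\in[n],\ q\in B_p}\tag{5.2}$$
is block triangular, with diagonal blocks $\mu_{B_p,A_p}$.

The matrix of $b_\lambda$ on $\mathcal Y_{\mathfrak v}$ has determinant $\operatorname{Det}(\mu_{J',J'})^k$. On $\mathcal Z_{\mathfrak v}\oplus\mathcal Y_{\mathfrak v}\oplus\mathcal X_{\mathfrak v}$, the matrix of $b_\lambda$ has the form
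$$\begin{pmatrix}0&0&E\\0&E'&*\\-E^t&*&*\end{pmatrix}$$
with $E$ square. Its determinant is $(\det E)^2\det E'$. This proves the formula in (I).

### Step 2: the minors are nonzero

Let $(A,B)$ be $(A_p,B_p)$ or $(J',J')$. By Lemma 4.1, the only constraints on the entries of $\mu_{B,A}$ come from $\mu=\sigma\mu^*$.

Suppose that the case is not orthogonal, or that $|A\cap B|$ is even. Choose an invertible principal block on $A\cap B$, a permutation matrix on $(B\setminus A)\times(A\setminus B)$, and zeros elsewhere in $B\times A$. Then $\mu_{B,A}$ is invertible.

In the orthogonal case with $|A\cap B|$ odd, our definitions ensure $A\ne B$. Pick $a\in A\setminus B$, $b\in B\setminus A$ and $c\in A\cap B$. Put $\mu_{bc}=\mu_{ca}=1$, and treat the remaining rows and columns as before. This completes the proof of (I).

From now on, assume that all these submatrices are invertible. In the orthogonal case, assume also that $\mu_{K,K}$ is invertible for every complete set $K$ of even size. These conditions define a nonempty Zariski open set of $\lambda$.

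### Step 3: the stabilizer of $\mu$

Let $\mathcal X_\mu=\{x\in\mathcal X:b_\lambda(x,\mathcal Z)=0\}$. Since (5.2) is invertible, $\mathcal X_\mu\cap\mathcal X_{\mathfrak v}=0$. Outside the orthogonal case $\mathcal X=\mathcal X_{\mathfrak v}$, so $\mathcal X_\mu=0$.

Consider the orthogonal case. For a complete set $I$ of odd size, the skew matrix $\mu_{I,I}$ has corank one, because $\mu_{I^-,I^-}$ is invertible. Let $w_I$ be its kernel vector with entry $1$ at $\max I$, extended by zero outside $I$.

Let $p$ be free and $I=I_p$. Since $I\subset\Gamma(p)$, Lemma 4.1(1) shows that $I\cup\{p\}$ is complete. The row vector $g=w_I^t\mu$ vanishes on $I$. Also $g_p\ne0$, because the principal block of $\mu$ on $I\cup\{p\}$ is invertible.

Let $\phi$ be the row vector equal to $g$ on $C_p$ and zero elsewhere, and put
$$\tau_p=w_I\,\phi .$$
By Lemma 4.2, $\tau_p\in\mathcal X$. Its last component is the entry $g_p$ in position $(\max I,p)$. Moreover,
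$$\nu(\tau_p)_{qr}=\phi_qg_r-g_q\phi_r .$$
This vanishes when $q,r$ are both in $C_p$ or both outside it. If $q\in C_p$, $r\notin C_p$ and $q\sim r$, then $r\in I$, and it vanishes again. Hence $\tau_p\in\mathcal X_\mu$.

The positions $(\max I_p,p)$, for $p$ free, are exactly those missing from $\mathcal X_{\mathfrak v}$. Therefore, in all cases,
$$\mathcal X=\mathcal X_{\mathfrak v}\oplus\mathcal X_\mu,\qquad\mathcal X_\mu=\bigoplus_{p\text{ free}}\mathbb D\,\tau_p .\tag{5.3}$$

Next we show that
$$\tau_pw_K=0\quad\text{for every complete lower set }K\text{ of odd size}.\tag{5.4}$$
This is clear if $K\cap C_p=\emptyset$. Otherwise Lemma 4.2 gives $I\subset K\subset I\cup C_p$. Then $\phi$ and $g$ agree on $K$, so $\phi w_K=w_I^t\mu w_K=0$.

In particular $\tau_p\tau_{p'}=0$ for all free $p,p'$, and $\mathcal X_\mu$ is abelian.

The $b_\lambda$-orthogonal space of $\mathcal Z$ is $\mathcal Z+\mathcal Y+\mathcal X_\mu$. Taking orthogonal spaces again gives
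$$b_\lambda(X,\ \mathcal Z+\mathcal Y+\mathcal X_\mu)=0\quad\Longrightarrow\quad X\in\mathfrak u(\lambda)+\mathcal Z.\tag{5.5}$$

### Step 4: claim (II) in $\mathcal Z$

Let $\varepsilon_p+\varepsilon_q\in\Psi$ with $q\le p$ and $q\notin B_p$. By linear duality, it suffices to show that $\nu(x)_{qp}=0$ whenever $x\in\mathcal X$ is orthogonal to all earlier root spaces.

By (5.3) we may take $x\in\mathcal X_{\mathfrak v}$. Triangularity of (5.2) shows that all columns of $x$ before column $p$ vanish.

If every element of $B_p$ is smaller than $q$, then column $p$ vanishes too, and (5.1) gives $\nu(x)_{qp}=0$.

Otherwise $B_p$ is not an initial segment of $\Gamma(p)$. Then $p$ is critical and not free, and $q=\max I$, where $I=I_p$. By (5.1), column $p$ is annihilated by $\mu_{I^-,I}$. These rows span the row space of $\mu_{I,I}$. So row $q$ annihilates column $p$ as well, and again $\nu(x)_{qp}=0$.

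### Step 5: claim (II) in $\mathcal Y$

There is something to prove only in the orthogonal case with $|J|$ odd. For a nonzero row $a\in\mathbb D^k$, the element $y=w_Ja$ has last component $a$, in row $\max J$.

This element is orthogonal to $\mathcal Z$. It is orthogonal to $\mathcal Y$ because $\mu w_J$ vanishes on $J$. It commutes with $\mathcal X_\mu$ by (5.4). Now apply (5.5).

### Step 6: claim (II) in $\mathcal X$

By the description of the last components of the $\tau_p$, it suffices to prove
$$\mathcal X_\mu\subset\mathfrak u(\lambda)+\mathcal Y+\mathcal Z.$$
Neither this statement nor $\mu$ changes if we replace $\lambda$ by $\lambda\circ\operatorname{Ad}(\exp y)$ with $y\in\mathcal Y$. Since $b_\lambda$ is nondegenerate on $\mathcal Y_{\mathfrak v}$, we may therefore assume $\lambda(\mathcal Y_{\mathfrak v})=0$.

Let $p$ be free. If $C_p\cap J=\emptyset$, then $\tau_p\mathcal Y=0$. Otherwise some element of $J$ lies above all of $I_p$. Then $I_p\subset J^-\subset J'$, so $\tau_p\mathcal Y\subset\mathcal Y_{\mathfrak v}$.

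Thus $\mathcal X_\mu$ is orthogonal to $\mathcal Y$. It is orthogonal to $\mathcal Z$ by definition, and to itself because it is abelian. Apply (5.5).

This proves (II), and with it Theorem B. ∎

### The index

**Corollary 5.1.** For $\Psi$ as in Lemma 4.1,
$$\operatorname{ind}_{\mathbb R}\mathfrak u_\Psi=\dim_{\mathbb R}\mathfrak u_\Psi-(\dim_{\mathbb R}\mathbb D)\Big(2\sum_pd_p-2\rho+k|J'|\Big).$$
Outside the orthogonal case, $\rho=0$. In the orthogonal case, $\rho$ is the number of pairs $(I,C)$ such that $I$ is a lower set of odd size, $C$ is a connected component of the graph $\sim$ on $[n]\setminus I$, and $i\prec c$ for all $i\in I$ and $c\in C$.

*Proof.* The index is $\dim\mathfrak s$, so we must show that $\rho$ counts the free elements. By Lemma 4.2, a free $p$ gives such a pair: take $I=I_p$ and let $C$ be the component of $p$. Then $p=\min C$.

Conversely, given $(I,C)$, let $p=\min C$. Suppose that $r\in I_p\setminus I$. Then $|\Gamma(p)|>|I|$, so $p$ has a neighbor $q\in C$. Now $r\sim q$, so $r\in C$, contradicting $r<p$. Hence $I_p=I$.

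The lower set $\Gamma(p)\subset I\cup C$ has at least $|I|$ elements, so it contains $I$ as an initial segment. Thus $p$ is critical. It has no smaller neighbor outside $I$, so it is free. ∎

## 6. Proof of Theorem C

Let $\mathfrak u\subset\mathfrak{sl}_6(\mathbb R)$ be spanned by $t=E_{56}$ and
$$(x_1,y_1,z_1,w_1,c_1)=(E_{12},E_{25},E_{15},E_{26},E_{16}),$$
$$(x_2,y_2,z_2,w_2,c_2)=(E_{34},E_{45},E_{35},E_{46},E_{36}).$$
The nonzero brackets are
$$[x_i,y_i]=z_i,\qquad[y_i,t]=w_i,\qquad[x_i,w_i]=[z_i,t]=c_i .$$
This algebra is normalized by $MA$, and its center is $\mathfrak z=\langle c_1,c_2\rangle$.

Let $\mathfrak u'\subset\mathfrak{sl}_4(\mathbb C)$ be the real algebra of strictly upper triangular matrices whose $(3,4)$ entry is real. It is normalized by $AN$. Its complexification consists of pairs of strictly upper triangular matrices with equal $(3,4)$ entries, so $\mathfrak u'_{\mathbb C}\cong\mathfrak u_{\mathbb C}$.

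Suppose that $\mathfrak u$ or $\mathfrak u'$ has a decomposition satisfying (a)–(c). We do not assume that its layers are sums of root spaces. By (c), some layer is nonabelian; let $\mathfrak l_r$ be the first. Again by (c), the earlier layers and $\mathfrak z_r$ are central.

Add the center to $\mathfrak l_1+\dots+\mathfrak l_r$ and complexify. We obtain a nonabelian ideal $\mathfrak l\supset\mathfrak z_{\mathbb C}$ of $\mathfrak u_{\mathbb C}$ such that some $b_\lambda$ is nondegenerate on $\mathfrak l/\mathfrak z_{\mathbb C}$.

Let $\mathfrak b$ be the abelian ideal spanned by the $y_i,z_i,w_i,c_i$. Let $V$ be the image of $\mathfrak l$ in $\mathfrak u_{\mathbb C}/\mathfrak b$. Let $a_1,a_2,s\in V^*$ be the coefficients of $x_1,x_2,t$; they span $V^*$.

The space $W=(\mathfrak l\cap\mathfrak b)/\mathfrak z_{\mathbb C}$ is isotropic, so $\dim W\le\dim V$. On the other hand, for $\xi\in\mathfrak l$,
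$$[\xi,y_i]=a_i(\xi)z_i-s(\xi)w_i\in\mathfrak l .$$
Therefore
$$\dim W\ \ge\ \dim\langle a_1,s\rangle+\dim\langle a_2,s\rangle\ \ge\ \dim V+\dim\langle s\rangle .$$
It follows that $s=0$, so $\mathfrak l$ commutes with $z_1$ and $z_2$.

Since $\mathfrak l$ is nonabelian, $V\ne0$, and some $a_i$ is nonzero. The displayed bracket then shows that $z_i\in\mathfrak l$. So $z_i$ is central in $\mathfrak l$ but does not lie in $\mathfrak z_{\mathbb C}$. This contradicts nondegeneracy. ∎

Theorem B nevertheless applies to $\exp\mathfrak u$. With a suitable numbering it gives
$$\mathfrak s=\langle c_1,c_2,z_2,y_1,y_2\rangle,\qquad P(\lambda)=\lambda(c_1)^2\,|\lambda(c_2)| .$$
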